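\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EU}{\mathbf E_U}
\newcommand{\one}{\mathbf 1}

\title[Sharp weighted central limit theorems]{Sharp weighted central limit theorems for the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen and extend Fazzari's central limit theorem for $\log|\zeta(1/2+it)|$ under the weight $|\zeta^{(m)}(1/2+it)|^{2k}$. With the same hypotheses (RH and, for $k\ge3$, the twisted moment conjecture) we show that the error in the distribution function is at most a constant times the Gaussian density, up to the large deviation range. This gives the rate $(\log\log T)^{-1/2}$, which is in general best possible, a local limit theorem, and an averaged form of Radziwi\l\l's large deviation conjecture for $k=1,2$. Assuming RH alone, we prove for every real $k>0$ that the weighted distribution is comparable to the Gaussian on unit intervals, and that it is asymptotically within $O_k(1/m)$ of it.
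\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $\PP$ and $\E$ denote probability and expectation for $t$ uniform in $[T,2T]$, and put
$$X(t):=\log|\zeta(1/2+it)|,\qquad L:=\log\log T,\qquad g_k(v):=\frac{e^{-(v-kL)^2/L}}{\sqrt{\pi L}}.$$
By Selberg's theorem \cite{Sel}, $X$ is approximately Gaussian with density $g_0$. For a real $k>0$ and an integer $m\ge0$, let $\PP_{k,m}$ be the probability measure on $[T,2T]$ proportional to
$$|\zeta^{(m)}(1/2+it)|^{2k}dt.$$
Extending \cite{F1}, Fazzari \cite[Theorem 1]{F2} proved that for integer $k$
\begin{equation}\label{clt}
\PP_{k,m}(X>V)=\int_V^\infty g_k(v)\,dv+o(1),
\end{equation}
assuming the Riemann Hypothesis (RH) and, if $k\ge3$, a conjecture of Hughes and Young. A computer-verified proof of RH was announced in November 2026 \cite{Al}. We keep RH in our statements; granted that proof, Corollaries \ref{c1} and \ref{c2} and Theorems \ref{t2} and \ref{t3} below are unconditional.

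The interest of \eqref{clt} comes from the large values of zeta. Radziwi\l\l\ \cite[Conjecture 2]{Ra} predicted that
\begin{equation}\label{radz}
\PP(X>V)\sim c_k\int_V^\infty g_0(v)\,dv\qquad\text{for }V\sim kL,
\end{equation}
where $c_k$ is the leading constant in the $2k$-th moment; thus $c_1=1$ and $c_2=1/(2\pi^2)$. The order of magnitude in \eqref{radz} is now known. The upper bound is due to Arguin and Bailey \cite{AB} for $k<2$ and to Arguin, Bailey and Roberts \cite{ABRo} on RH, and the lower bound to Arguin and Creighton \cite{AC}. Hagen and Heap \cite{HH} obtained the asymptotic formula, with constant $1$, for $V=o(L)$. To reach the constant at $V\sim kL$ one needs the weighted distribution on intervals of bounded length, whereas \eqref{clt} only sees intervals of length $\sqrt L$. Our first result determines it up to a bounded displacement of $V$. For a fixed $K>k$ we write
$$\mathcal R:=[0,KL]\quad\text{if }m=0,\qquad\mathcal R:=[kL-KL^{2/3},KL]\quad\text{if }m\ge1.$$

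\begin{cor}\label{c1}
Assume RH, let $k=1$ or $k=2$ and let $m\ge0$. Uniformly for $V\in\mathcal R$,
\begin{equation}\label{main}
\PP_{k,m}(X>V)=\int_V^\infty g_k(v)\,dv+O_{k,m,K}\big(g_k(V)\big).
\end{equation}
In particular the error in \eqref{clt} is $O_{k,m}(L^{-1/2})$ uniformly for $V\in\mathbb R$. For $k=1$ and $m=0$ the supremum of its absolute value is $\asymp L^{-1/2}$.
\end{cor}

This suffices to prove \eqref{radz} for $k=1,2$ on average over any range whose length tends to infinity.

\begin{cor}\label{c2}
Assume RH and let $k=1$ or $k=2$. If $V\sim kL$, $\Delta\to\infty$ and $\Delta=o(L)$, then
$$\frac1\Delta\int_V^{V+\Delta}\frac{\PP(X>v)}{\int_v^\infty g_0(u)\,du}\,dv\longrightarrow c_k.$$
\end{cor}

For larger integers $k$ we use the same conjecture as \cite{F2}. Let $U_p$, for $p$ prime, be independent and uniform on the unit circle, with expectation $\EU$. For small $\alpha,\beta\in\mathbb C^k$ put
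\begin{align*}
\zeta_{\alpha,\beta}(t)&:=\prod_{j\le k}\zeta(1/2+\alpha_j+it)\zeta(1/2+\beta_j-it),\\
F_p&:=\prod_{j,l\le k}\Big(1-\frac1{p^{1+\alpha_j+\beta_l}}\Big)\prod_{j\le k}\Big(1-\frac{U_p}{p^{1/2+\alpha_j}}\Big)^{-1}\Big(1-\frac{\overline U_p}{p^{1/2+\beta_j}}\Big)^{-1},\\
Z_{\alpha,\beta}(a/b)&:=\prod_{j,l\le k}\zeta(1+\alpha_j+\beta_l)\prod_p\EU\big[U_p^{v_p(a/b)}F_p\big].
\end{align*}
The last expression is the continuation of the sum of $\prod_jm_j^{-1/2-\alpha_j}n_j^{-1/2-\beta_j}$ over $am_1\cdots m_k=bn_1\cdots n_k$. Given subsets $\mathcal S,\mathcal T$ of $\{1,\dots,k\}$ of equal size, pair their elements in increasing order. Let $(\alpha_{\mathcal S},\beta_{\mathcal T})$ be obtained by changing $(\alpha_j,\beta_l)$ into $(-\beta_l,-\alpha_j)$ for each pair $(j,l)$.

\begin{conj}[Hughes--Young {\cite[Conjecture 7.1]{HY}}]\label{hy}
There is $\theta=\theta(k)>0$ such that, uniformly for positive integers $a,b\le T^\theta$ and shifts $\alpha_j,\beta_j\ll1/\log T$,
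$$\E\Big[\Big(\frac ab\Big)^{-it}\zeta_{\alpha,\beta}(t)\Big]=\sum_{|\mathcal S|=|\mathcal T|}Z_{\alpha_{\mathcal S},\beta_{\mathcal T}}(a/b)\,\E\Big[\Big(\frac t{2\pi}\Big)^{-\sum_{\mathcal S}\alpha_j-\sum_{\mathcal T}\beta_l}\Big]+O(T^{-\theta}).$$
\end{conj}

In \cite{F2} the main terms are written as smoothed sums; the two forms are related by a contour shift, as in \cite[Theorem 1.2]{BBLR}.

\begin{thm}\label{t1}
Let $k\ge1$ and $m\ge0$ be integers. On RH and Conjecture \ref{hy} for $k$, formula \eqref{main} holds uniformly for $V\in\mathcal R$.
\end{thm}

The conjecture is a theorem for $k=1,2$ (see \cite{BCHB,HY,BBLR} and the discussion in \cite[\S1]{F2}), which gives \eqref{main} in Corollary \ref{c1}. Since $g_k'/g_k=o(1)$ at $kL+o(L)$, Theorem \ref{t1} contains the local limit theorem
$$\PP_{k,m}(X\in I)\sim\int_Ig_k(v)\,dv$$
for all intervals $I\subset\mathcal R$ with endpoints $kL+o(L)$ and length tending to infinity, however slowly. We also note that the conjecture is used only through the upper bound \eqref{twist}.

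Next we drop Conjecture \ref{hy}, together with the requirement that $k$ be an integer.

\begin{thm}\label{t2}
Assume RH, let $k>0$ be real and let $m\ge0$. For large $T$ and every interval $I\subset\mathcal R$ of length at least $1$,
$$\PP_{k,m}(X\in I)\asymp_{k,m,K}\int_Ig_k(v)\,dv.$$
The lower bound holds for every Borel set $I\subset[-KL,KL]$.
\end{thm}

Thus every limit law of $(X-kL)/\sqrt{L/2}$ has a density lying between two constant multiples of the standard Gaussian one. For $m=0$ and sufficiently long intervals at height $\asymp L$, Theorem \ref{t2} follows from \cite{AB,ABRo,AC}. The new features are the derivatives and the lower bound on all scales. Our last result recovers \eqref{clt} itself, up to an error which disappears as $m$ grows.

\begin{thm}\label{t3}
Assume RH and let $k>0$ be real. For every $m\ge1$,
$$\limsup_{T\to\infty}\ \sup_{V\in\mathbb R}\Big|\PP_{k,m}(X>V)-\int_V^\infty g_k(v)\,dv\Big|\ll_k\frac1m.$$
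In particular \eqref{clt} holds on RH alone if $m\to\infty$ slowly enough with $T$.
\end{thm}

We have not been able to prove \eqref{clt} on RH alone for a fixed $m$ and $k\ne1,2$. The weight then depends on the zeros within a few mean spacings of $t$, and we cannot exclude that their statistics are correlated with the small primes.

Our method is different from the method of moments of \cite{F2}. We stop the sum over primes at a point depending on $t$, following Harper \cite{Ha}, and use truncated exponentials, as in \cite{Ra,Ha}. The saving of $\sqrt L$ by localizing a prime sum comes from Arguin, Bourgade and Radziwi\l\l\ \cite{ABR}. The Fourier integrals of truncated exponentials that we use for this, and their estimation by parts, appear in the unweighted setting in \cite[Lemmas 2, 3 and 6]{HH}. The final saddle point computation is the usual one for mod-Gaussian convergence \cite{FMN}.

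\section{Proof of Theorems \ref{t1} and \ref{t2}}

We assume RH from now on. Fix $k>0$, $m$ and $K>k$, and put
$$A:=2K+4,\qquad W(t):=\frac{|\zeta^{(m)}(1/2+it)|^{2k}}{(\log T)^{k^2+2km}}.$$
Let $n_0$ be a large integer, depending only on $K$ and, for Theorem \ref{t1}, on $\theta$. Implied constants may depend on all these parameters. Whenever we use that $n_0$ is large, the constants involved do not depend on it.

Let $x_j:=T^{e^{-j}}$ and let $\mathcal B_j$ be the set of primes in $(x_{j+1},x_j]$, which is empty for $j>L+1$. We have $\lambda_j:=\sum_{p\in\mathcal B_j}1/p\ll1$. Define
$$P_j(t):=\Re\sum_{p\in\mathcal B_j}\Big(\frac1{p^{1/2+it}}+\frac1{2p^{1+2it}}\Big),\qquad D_j(t):=\frac12\int_0^2\bigg|\sum_{p\in\mathcal B_j,\ p\le x_j^v}\frac1{p^{1/2+it}}\bigg|\,dv.$$
For a Lipschitz function $f$, partial summation gives
\begin{equation}\label{ps}
\sum_{p\in\mathcal B_j}f\Big(\frac{\log p}{\log x_j}\Big)\frac1{p^{1/2+it}}\ll D_j(t)\sup_{[1/e,1]}(|f|+|f'|).
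\end{equation}
Applied to the partial sums, it also gives $D_j(t')\asymp D_j(t)$ for $|t-t'|\le1/\log T$.

Divide $[T,2T]$ into intervals $J$, called cells, of length between $1/(2\log T)$ and $1/\log T$. For $t\in J$ let $\nu(t)$ be the least $n\ge n_0$ such that $D_j\le e^{2j/3}$ throughout $J$ for all $j\ge n$. Since $D_j\le2\sqrt{x_j}$, we always have $e^{\nu}\le e\log T/L$. By minimality,
\begin{equation}\label{bad}
\nu(t)=n>n_0\quad\Longrightarrow\quad D_{n-1}(t)\gg e^{2n/3}.
\end{equation}
We put
$$S_n(t):=\sum_{j\ge n}P_j(t),\qquad S(t):=S_{\nu(t)}(t).$$
Inside a cell $S'\ll\sum_je^{2j/3}\log x_j\ll\log T$ by \eqref{ps}, so $S$ varies there by $O(1)$. The first step is to compare zeta with $S$ on every cell.

\begin{prop}\label{p1}
Let $t$ lie in a cell $J$, let $n=\nu(t)$ and $\delta=2e^n/\log T$, and fix $C>0$.
\begin{enumerate}
\item[(a)] For $b\ge\delta$ we have $\log|\zeta(1/2+b+it)|=S(t)+O(e^n+(b\log T)^{2/3})$.
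\item[(b)] For $|s-1/2-it|\le C\delta$ we have $\log|\zeta(s)|\le S(t)+O_C(e^n)$.
\item[(c)] The mean of $\exp(C\sqrt{|X-S|})$ over $J$ is at most $\exp(O_C(e^n))$.
\item[(d)] There is a zero $1/2+i\gamma$ of $\zeta$ with $|t-\gamma|\ll\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w(v)=\min(1,2-2v)$ on $[0,1]$ and $w(v)=0$ for $v>1$, and put
$$\Sigma(b):=\sum_l\frac{\Lambda(l)}{l^{1/2+b+it}}\,w\Big(\frac{\log l}{\log x_n}\Big).$$
Selberg's formula \cite[\S14.21]{Ti}, with $x=x_n^{1/2}$, states that for $b\ge\delta$
\begin{equation}\label{selberg}
\frac{\zeta'}\zeta(1/2+b+it)=-\Sigma(b)+O\big(e^{-b/\delta}(|\Sigma(\delta)|+\log T)\big).
\end{equation}
By \eqref{ps}, the primes of $\mathcal B_j$ contribute $O(e^{2j/3}\log x_j)$ to $\Sigma(b)$, uniformly in $b$. The higher prime powers contribute $O(\log x_n)$. Hence $\Sigma(b)\ll e^{-n/3}\log T$.

Integrate \eqref{selberg} from $b$ to infinity. The error term gives $O(\delta\log T)=O(e^n)$, and the cubes and higher powers give $O(1)$. The primes of $\mathcal B_j$, $j\geq n$, and their squares appear as in $P_j$, but with the extra weight $w(\log l/\log x_n)l^{-b}$. As a function of $\log p/\log x_j\in[1/e,1]$, this weight minus $1$ is $O(\min(1,b\log x_j))$, and so is its derivative. Removing it therefore costs
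$$\ll\sum_{j\ge n}e^{2j/3}\min(1,be^{-j}\log T)\ll(b\log T)^{2/3},$$
which proves (a).

Let $\xi$ be the completed zeta function. By Hadamard's product, Stirling's formula and \eqref{selberg}, for $\delta\le b\le1$ we have
\begin{equation}\label{zeros}
\Phi(b):=\sum_\gamma\frac b{b^2+(t-\gamma)^2}=\Re\frac{\xi'}\xi(1/2+b+it)=\Big(\frac12+O(e^{-b/\delta}+e^{-n/3})\Big)\log T.
\end{equation}
If $b$ is a large absolute constant times $\delta$, this gives $\Phi(2b)<\frac54\Phi(b)$, as $n_0$ is large. Each term with $|t-\gamma|\ge2b$ satisfies the opposite inequality, so (d) follows.

Put $s_1=1/2+\delta+it$. We apply $\log|1+y|\le\Re y+|y|^2/2$ to each factor of the Hadamard product. For $s$ as in (b), by \eqref{selberg} and \eqref{zeros},
$$\log\Big|\frac{\xi(s)}{\xi(s_1)}\Big|\le|s-s_1|\Big|\frac{\xi'}\xi(s_1)\Big|+\frac{|s-s_1|^2}{2\delta}\Phi(\delta)\ll_Ce^n.$$
The logarithm of $|\xi/\zeta|$ changes by $O_C(e^n)$ between $s_1$ and $s$, so (b) follows from (a).

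In the same way,
$$X(t)=S(t)-\frac12\sum_\gamma\log\Big(1+\frac{\delta^2}{(t-\gamma)^2}\Big)+O(e^n).$$
By \eqref{zeros} there are $M\ll e^n$ ordinates within $\delta$ of $J$, and the other ordinates contribute $O(e^n)$. Hence $|X-S|\le Y+O(e^n)$ on $J$, where $Y$ is the sum of $\log^+(\delta/|t-\gamma|)$ over these $M$ ordinates. If $M=0$ we are done. Otherwise, by convexity, the mean of $e^{Y/2M}$ over $J$ is $\ll(\delta/|J|)^{1/2}\ll e^{n/2}$. Since $C\sqrt Y\le Y/(2M)+C^2M/2$, we get (c).
\end{proof}

By (b) and Cauchy's estimate, for all $t\in[T,2T]$,
\begin{equation}\label{point}
X\le S+O(e^\nu),\qquad W\le\exp\big(2kS-k^2L+O(e^\nu)\big).
\end{equation}

The second step is to replace $e^{zS}$ by a short polynomial. Let $\ell_j:=\lceil e^{3j/4}\rceil$ and
$$E_j(y):=\sum_{r\le\ell_j}\frac{y^r}{r!},\qquad N_n(z):=\prod_{j\ge n}E_j(zP_j),\qquad N:=N_{n_0},\qquad H:=\prod_{n_0\le j<\nu}E_j(A|P_j|).$$
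The last three are functions of $t$, and $H\ge1$. Rankin's trick gives
\begin{equation}\label{taylor}
|E_j(y)-e^y|\le\exp(-2\ell_j+e^2|y|).
\end{equation}
For $j\ge\nu$ we have $P_j\ll e^{2j/3}$. As $n_0$ is large, it follows that for $|z|\le A$
\begin{equation}\label{approx}
|N_\nu(z)e^{-zS}-1|\le\tfrac1{10},\qquad N(z)=e^{zS}h_t(z)\ \text{ with }\ |h_t(z)|\le2H,
\end{equation}
where $h_t$ is entire and $h_t(0)=1$.

We say that $Q(t)=\sum c(a,b)(a/b)^{-it}$ has size at most $Y$ if all $a,b$ are at most $Y$ and $\sum|c(a,b)|\le Y$. Sizes are submultiplicative, and $E_j(zP_j)$ has size at most $e^Ax_j^{2\ell_j}$. Since $\sum_{j\ge n_0}\ell_je^{-j}\ll e^{-n_0/4}$, each $N_n(z)$ has size at most $T^\varepsilon$, where $\varepsilon$ is as small as we please. Under $\EU$ we always understand that $p^{-it}$ is replaced by $U_p$. Integrating termwise, we have
\begin{equation}\label{mv}
\E\,Q=\EU Q+O(T^{-1/2})\qquad\text{if $Q$ has size at most $T^{1/4}$.}
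\end{equation}

\begin{prop}\label{p2}
For $|z|\le A$ we have $\E N(z)\ll|e^{z^2L/4}|$, and $\E N(z)\gg e^{z^2L/4}$ if $z$ is real. If $k$ is an integer for which Conjecture \ref{hy} holds, then also
\begin{equation}\label{twist}
\E[WN(z)]\ll\big|e^{(kz+z^2/4)L}\big|.
\end{equation}
\end{prop}

\begin{proof}
We start with the random model. Here we allow $k=0$, meaning $F_p=1$. For shifts $\ll1/\log T$ we have $\EU F_p=1+O(p^{-3/2})$ for all $p$, and for $p\le T$
$$F_p=1+\frac{a_pU_p+b_p\overline U_p}{\sqrt p}+O\Big(\frac1p\Big),\qquad a_p,b_p=k+O\Big(\frac{\log p}{\log T}\Big).$$
Expanding the exponential, we get for bounded complex $y$
$$\EU\Big[F_p\exp\Big(y\,\Re\Big(\frac{U_p}{\sqrt p}+\frac{U_p^2}{2p}\Big)\Big)\Big]=1+\frac{ky+y^2/4}p+O\Big(\frac1{p^{3/2}}+\frac{\log p}{p\log T}\Big).$$
In particular $\EU e^{c|P_j|}\ll_c1$. Also $\EU\prod_{p\in\mathcal B_j}|F_p|^2\ll1$. Let $|z|,|z'|\le A$ and $y=z+z'$. By \eqref{taylor} and the Cauchy--Schwarz inequality,
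\begin{equation}\label{block}
\EU\Big[E_j(zP_j)E_j(z'P_j)\prod_{p\in\mathcal B_j}F_p\Big]=e^{(ky+y^2/4)\lambda_j}\Big(1+O\Big(e^{-j}+\sum_{p\in\mathcal B_j}p^{-3/2}\Big)\Big).
\end{equation}
The errors are summable in $j$. Independence and Mertens' theorem give, if $n\ge n_0$ and $x_n\ge2$,
\begin{equation}\label{model}
\EU\Big[N_n(z)N_n(z')\prod_{p\le x_n}F_p\Big]\ll\big|e^{(ky+y^2/4)(L-n)}\big|.
\end{equation}
With $k=0$, $z'=0$ and \eqref{mv}, this is the first claim. If moreover $z$ is real, then $\EU e^{zP_j}\ge1$ by Jensen's inequality, so every factor \eqref{block} is at least $1/2$ by \eqref{taylor}. The relative error in \eqref{block} is less than $1/2$ for all but $O(1)$ indices, and the lower bound follows.

For \eqref{twist}, take $|\alpha_j|=j/\log T$ and $|\beta_j|=(k+j)/\log T$. These moduli are distinct, so in each term of Conjecture \ref{hy} the product of zeta values is $O((\log T)^{k^2})$. The power of $t/2\pi$ is bounded. We apply the conjecture to each monomial of $N(z)$, whose size may be taken below $T^{\theta/2}$. For each $\mathcal S,\mathcal T$ the Euler products add up to
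$$\EU\Big[N(z)\prod_{p\le x_{n_0}}F_p\Big]\prod_{p>x_{n_0}}\EU F_p,$$
with $F_p$ formed from $(\alpha_{\mathcal S},\beta_{\mathcal T})$. So \eqref{model} gives
$$\E[\zeta_{\alpha,\beta}N(z)]\ll(\log T)^{k^2}\big|e^{(kz+z^2/4)L}\big|.$$
We now differentiate $m$ times at $0$ in each of the $2k$ shifts by Cauchy's formula. This costs a factor $O((\log T)^{2km})$ and proves \eqref{twist}.
\end{proof}

The third step shows that $\nu$, $H$ and $X-S$ stay bounded on average, even when $S$ is confined to a unit interval far in its tail.

\begin{prop}\label{p3}
Fix $B>0$ and put $\mathcal G:=e^{Be^\nu}\big(H^2+e^{B\sqrt{|X-S|}}\big)$. Uniformly for real $v$ and $|\kappa|\le K+1$,
$$\E\big[\mathcal G\,\one_{|S-v|\le1}\big]\ll_BL^{-1/2}e^{\kappa^2L-2\kappa v}.$$
For $\kappa=v/L$ the right hand side is $\asymp g_0(v)$.
\end{prop}

\begin{proof}
Since $S$ varies by $O(1)$ on a cell, Proposition \ref{p1}(c) reduces the second term of $\mathcal G$ to the first, with a larger $B$ and $O(1)$ nearby values of $v$. It is therefore enough to find $c>0$ such that for each $n$
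\begin{equation}\label{goal}
\E\big[H^2\one_{\nu=n,\ |S-v|\le1}\big]\ll e^{-cne^n}L^{-1/2}e^{\kappa^2L-2\kappa v}.
\end{equation}
Put $\mathcal A:=\int_{-1}^1N_n(\kappa+iu)e^{-iuv}du$. On the event in \eqref{goal}, by \eqref{approx},
$$|\mathcal A|\ge e^{\kappa S}(2\sin1-\tfrac15)\gg e^{\kappa v}.$$
On the other hand, \eqref{model} with $k=0$ gives
$$\EU|\mathcal A|^2\ll e^{\kappa^2L+O(n)}\int_{-1}^1\!\int_{-1}^1e^{-(u-u')^2L/4}du\,du'\ll L^{-1/2}e^{\kappa^2L+O(n)}.$$
For $n=n_0$ we have $H=1$, and \eqref{goal} follows from \eqref{mv}.

For $n>n_0$ let $r=\lfloor e^n/100\rfloor$ and
$$R:=\frac12\int_0^2\bigg|\sum_{p\in\mathcal B_{n-1},\ p\le x_{n-1}^y}\frac1{p^{1/2+it}}\bigg|^{2r}dy,\qquad Q:=\prod_{n_0\le j<n}\bigg(2\sum_{l\le\ell_j}\frac{2^l(AP_j)^{2l}}{l!^2}\bigg).$$
If $\nu=n$, then $H^2\le Q$ by the Cauchy--Schwarz inequality, and $R\ge D_{n-1}^{2r}\ge e^{4nr/3-O(r)}$ by \eqref{bad}. So the left hand side of \eqref{goal} is
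$$\ll e^{-2\kappa v-4nr/3+O(r)}\,\E\big[|\mathcal A|^2QR\big].$$
The polynomial $R$ has size at most $x_{n-1}^{2r}\le T^{1/10}$. Hence $|\mathcal A|^2QR$ has size at most $T^{1/4}$ and \eqref{mv} applies. In the model $\mathcal A$ is independent of $QR$. Moreover $\EU R^2\le(2r)!\,\lambda_{n-1}^{2r}$, and $\EU Q^2\le e^{O(n)}$ because $Q\le\prod_j2e^{3A|P_j|}$. Therefore
$$\E\big[|\mathcal A|^2QR\big]\ll e^{nr+O(r)}L^{-1/2}e^{\kappa^2L},$$
which proves \eqref{goal}.
\end{proof}

We record two consequences. First, sum over integers $v$, taking for $\kappa$ the point of $[-K-1,K+1]$ nearest to $v/L$. This gives
\begin{equation}\label{mass}
\E\big[\mathcal G\,e^{2kS-k^2L}\big]\ll1,
\end{equation}
and in particular $\E W\ll1$ by \eqref{point}. Second, let $\mathcal C_V$ be the event that $\min(X,S)\le V+1$ and $\max(X,S)\ge V-1$. We claim that
\begin{equation}\label{cross}
\E[W\one_{\mathcal C_V}]\ll g_k(V)\qquad(V\in\mathcal R).
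\end{equation}
To see this, cover $\mathcal C_V$ by the pieces where $|S-V-y|\le1$, with $y\in\mathbb Z$. On such a piece $|X-S|\ge|y|-2$, and if $y<0$ then $e^\nu\gg|y|$ by \eqref{point}. Put $\omega(y)=e^{-B\sqrt y}$ for $y\ge0$ and $\omega(y)=e^{-B|y|}$ for $y<0$, with $B$ a large constant. By \eqref{point} and Proposition \ref{p3}, the piece contributes
$$\ll\omega(y)L^{-1/2}\exp\big(2(k-\kappa)(V+y)+(\kappa^2-k^2)L\big).$$
Let $d=kL-V$. For $\kappa=V/L$ the bound is $\ll\omega(y)e^{2dy/L}g_k(V)$. This settles the terms with $y<0$, and all terms if $d\le0$. Suppose that $0<d\le KL^{2/3}$. The same bound suffices for $0\le y\le d$, because then $dy/L\le K^{3/2}\sqrt y$. For $y>d$ we take $\kappa=k$ and get $\ll\omega(y)e^{d^2/L}g_k(V)$, where $d^2/L\le K^{3/2}\sqrt y$. Finally, if $m=0$, then $W=e^{2kX-k^2L}\le e^{2kV-k^2L+O(e^\nu)}$ on $\mathcal C_V$. The piece then contributes $\ll\omega(y)e^{-2Vy/L}g_k(V)$, which is summable for all $V\in[0,KL]$. This proves \eqref{cross}.

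For the rest of the section fix a smooth even function $0\le\varphi\le1$, supported in $[-1,1]$ and equal to $1$ near $0$. We write $z=\eta+iu$, with $\eta$ real and $|\eta|\le A-2$. If $f$ is entire and $y$ is real, two integrations by parts and Cauchy's estimates give
\begin{equation}\label{ibp}
\int\varphi(u)f(z)e^{zy}du\ll\frac{e^{\eta y}}{1+y^2}\max_{|s|\le A}|f(s)|.
\end{equation}

\subsection*{Proof of Theorem \ref{t2}}
We shall show that
\begin{equation}\label{lower}
\E[W\one_{X\in I}]\gg\int_Ig_k(v)\,dv\qquad\text{for all Borel sets }I\subset[-KL,KL].
\end{equation}
Together with \eqref{mass} this gives $\E W\asymp1$, and hence the lower bound of the theorem. The upper bound then follows from \eqref{cross}, because $\mathcal C_V$ contains the event $|X-V|\le1$ and $g_k'/g_k\ll1$ in our range.

We first prove the pointwise inequality
\begin{equation}\label{turan}
|\zeta^{(m)}(1/2+it)|\gg(\log T)^m|\zeta(1/2+it)|,
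\end{equation}
by the argument behind Tur\'an's inequality \cite{Tu}. Let $\lambda=\frac12\log T$. If a polynomial $q$ has no zeros in $\Re s<1/2$, then $\Re(q'/q)\le0$ there. Hence $|q'-\lambda q|\ge\lambda|q|$ in that half-plane, and $q'-\lambda q$ has no zeros in it either. On RH, $\xi$ is a locally uniform limit of such polynomials. By induction, $f(s)=e^{-\lambda s}\xi(s)$ satisfies $|f^{(j+1)}|\ge\lambda|f^{(j)}|$ on the critical line for every $j$. Write $\zeta=fh$. By Stirling's formula $h'/h\ll1$ within distance $1$ of $1/2+it$, so $h^{(j)}\ll_j|h|$ at that point. Leibniz's rule gives $|\zeta^{(m)}|\ge(1-O(1/\lambda))|hf^{(m)}|\gg\lambda^m|\zeta|$, which is \eqref{turan}.

Thus $W\gg e^{2kX-k^2L}$. Since $e^{2kv-k^2L}g_0(v)=g_k(v)$, it remains to prove that
\begin{equation}\label{lower0}
\PP(X\in I)\gg|I|\,g_0(V)\qquad\text{for }|V|\le KL\text{ and Borel }I\subset[V,V+1].
\end{equation}
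Let $|v|\le(K+1)L$ and $\eta=2v/L$. By Proposition \ref{p2}, $\E N(z)=e^{z^2L/4}\Psi_0(z)$, where $\Psi_0$ is entire, bounded for $|z|\le A$, and $\Psi_0(\eta)\gg1$. Hence
$$\Big|\E\int\varphi(u)N(z)e^{-zv}du\Big|=e^{-v^2/L}\Big|\int\varphi(u)e^{-u^2L/4}\big(\Psi_0(\eta)+O(|u|)\big)du\Big|\gg g_0(v).$$
By \eqref{approx} and \eqref{ibp} we deduce that
$$\E\Big[\frac{He^{\eta(S-v)}}{1+(S-v)^2}\Big]\gg g_0(v).$$
By Proposition \ref{p3} with $\kappa=v/L$, applied to the intervals centred at $v+y$ for $y\in\mathbb Z$, the set where $\max(H,\nu,|S-v|)>M$ contributes $O(g_0(v)/M)$. Taking for $M$ a large constant, we find $\gg g_0(v)T\log T$ cells on which $\nu\le M$ and $S=v+O(1)$. By Proposition \ref{p1}(c), each of them contains a point $t_1$ with $X(t_1)\ge v-C_1$, where $C_1$ does not depend on $v$.

Choose $v=V+C_1+1$. By Proposition \ref{p1}(d) there is an ordinate $\gamma$ within $O(1/\log T)$ of $t_1$. Between $t_1$ and $\gamma$ the function $|\zeta(1/2+it)|$ takes every value in $[0,e^{V+1}]$. Its Lipschitz constant there is $O(e^V\log T)$, by Proposition \ref{p1}(b) and Cauchy's estimate. So $X\in I$ on a part of this segment of measure $\gg|I|/\log T$. Each $t$ lies in $O(1)$ such segments, and all but $O(1)$ of the segments lie in $[T,2T]$. Summing over them gives \eqref{lower0}. \qed

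\subsection*{Proof of Theorem \ref{t1}}
Let $V\in\mathcal R$ and $\eta=2(V/L-k)$. By continuity we may assume $\eta\ne0$. Perron's formula reads $\one_{y>0}-\one_{\eta<0}=\frac1{2\pi}\int e^{zy}z^{-1}du$ for $y\ne0$. Uniformly in $\eta$ we have
$$\int(1-\varphi(u))\frac{e^{iuy}}{\eta+iu}\,du\ll\frac1{1+y^2}.$$
For $|y|\ge1$ this follows by integrating by parts twice. For $|y|<1$ it follows from $1/z=1/(iu)+O(u^{-2})$ and the boundedness of the sine integral. We take $y=S-V$ (the case $y=0$ follows by letting $y\to0^-$), and apply \eqref{ibp} to $f(z)=(h_t(z)-1)/z$. We obtain, for every $t$,
$$\one_{S>V}-\one_{\eta<0}=\frac1{2\pi}\int\varphi(u)N(z)e^{-zV}\frac{du}z+O\Big(\frac{He^{\eta(S-V)}}{1+(S-V)^2}\Big).$$

Multiply by $W/\E W$ and average, recalling that $\E W\asymp1$. By \eqref{cross} we may replace $\one_{S>V}$ by $\one_{X>V}$ at the cost $O(g_k(V))$. For the error term use \eqref{point} and Proposition \ref{p3} with $\kappa=V/L$. Since $2k+\eta=2\kappa$, the set where $|S-V-y|\le1$ contributes $O(g_k(V)/(1+y^2))$, and the sum over $y\in\mathbb Z$ is $O(g_k(V))$.

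By \eqref{twist},
$$\frac{\E[WN(z)]}{\E W}=e^{(kz+z^2/4)L}\Psi(z),$$
where $\Psi$ is entire, bounded for $|z|\le A$, and $\Psi(0)=1$. Hence $\varphi(u)\Psi(z)/z=1/z+O(1)$ for all real $u$. Our choice of $\eta$ gives
$$(kz+z^2/4)L-zV=-\frac{(V-kL)^2}L-\frac{u^2L}4,$$
so the term $O(1)$ contributes $O(g_k(V))$. Therefore
$$\PP_{k,m}(X>V)-\one_{\eta<0}=\frac1{2\pi}\int_{-\infty}^\infty e^{(kz+z^2/4)L-zV}\frac{du}z+O(g_k(V)).$$
Since $e^{(kz+z^2/4)L}=\int e^{zv}g_k(v)dv$, the main term equals $\int_V^\infty g_k-\one_{\eta<0}$. \qed

\subsection*{Proof of Corollaries \ref{c1} and \ref{c2}}
Put $G(V):=\PP_{k,m}(X>V)-\int_V^\infty g_k$. Theorem \ref{t1} gives $G\ll g_k\ll L^{-1/2}$ on $\mathcal R$. By monotonicity of the two terms, $G\ll L^{-1/2}$ on all of $\mathbb R$.

For the optimality let $k=1$ and $m=0$, and write $\zeta(s)=\chi(s)\zeta(1-s)$. On the critical line $|\zeta|^2X$ is the real part of $\chi(1-s)\zeta(s)^2\log\zeta(s)$. We move the integral of this function to $\Re s=5/4$ and apply \cite[Lemma 5]{Go}. This gives
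$$\int_T^{2T}|\zeta(1/2+it)|^2X(t)\,dt=2\pi\sum_{T/2\pi<l\le T/\pi}\frac{\partial}{\partial z}d_z(l)\Big|_{z=2}+O(T^{4/5}).$$
By \cite[Theorem 7.17]{MV}, $\sum_{l\le x}d_z(l)=x(\log x)^{z-1}/\Gamma(z)+O(x(\log x)^{\Re z-2})$ for $|z|\le3$. Differentiating by Cauchy's formula on $|z-2|=1/2$, we find that the mean of $X$ under $\PP_{1,0}$ is $L-\Gamma'(2)+o(1)$. Thus
$$\int_{\mathbb R}G(V)\,dV=-\Gamma'(2)+o(1),\qquad\Gamma'(2)=0.42\ldots$$
The range $V<0$ contributes $o(1)$ trivially, and so does $V>2L$ by the fourth moment. In between $G\ll g_1$. Hence $\int|G|\gg1$ over $|V-L|\le M\sqrt L$ for a large constant $M$, and so $\sup|G|\gg L^{-1/2}$.

For Corollary \ref{c2} take $m=0$ and $K=k+1$. Let $c=\E W$, so that $c\to c_k$, and let $Q(v):=\int_0^\infty e^{-2ky}G(v+y)dy$, so that $Q'=2kQ-G$. Removing the weight $e^{2kX}$ and integrating by parts, we have
$$\PP(X>v)=c\int_v^\infty g_0(u)\,du-c\,\frac{g_0(v)}{g_k(v)}Q'(v).$$
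Let $v\sim kL$. Then $Q(v),Q'(v)\ll g_k(v)$, by \eqref{main} and the bound $|G|\le1$ beyond $KL$. Moreover $g_k'(v)=o(g_k(v))$ and $\int_v^\infty g_0\sim g_0(v)/(2k)$. Hence the integrand in Corollary \ref{c2} is $c-2kc\,(Q/g_k)'(v)+o(1)$. Its average is $c_k+O(1/\Delta)+o(1)$. \qed

\section{Proof of Theorem \ref{t3}}

We compare the $m$-th derivative with zeta at distance $a:=m/\log T$ from the critical line. There $\zeta^k$ is close to a short Dirichlet polynomial, as in Heath-Brown's work on fractional moments \cite{HB}. We may assume that $m$ is large. In this section $T$ is large in terms of $m$, while the implied constants and $c>0$ depend only on $k$ unless otherwise indicated.

By Proposition \ref{p1}(a),(b) and \eqref{mass}, none of which involves $m$,
\begin{equation}\label{off}
\E|\zeta(1/2+b+it)|^{2k}\ll e^{O((b\log T)^{2/3})}(\log T)^{k^2}\qquad(b\ge0).
\end{equation}
By the Lindel\"of bound this persists if $t$ is translated by at most $\sqrt T$. Fix a smooth $\psi\ge0$ of integral $1$, supported in $[1/40,1/20]$, and put
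$$\widetilde\psi(w):=\frac1w\int\psi(y)e^{wy}dy,\qquad\mathcal D(t):=\sum_l\frac{d_k(l)}{l^{1/2+a+it}}\int_{\log l/\log T}^\infty\psi(y)\,dy,$$
$$f(z):=\zeta(1/2+it+az),\qquad\mathcal M:=\sum_l\frac{d_k(l)^2}{l^{1+2a}}\asymp\Big(\frac{\log T}m\Big)^{k^2}.$$
By Mellin inversion,
\begin{equation}\label{mellin}
\mathcal D(t)=\frac1{2\pi i}\int_{(\log T)}\zeta\Big(\frac12+a+it+\frac w{\log T}\Big)^k\widetilde\psi(w)\,dw.
\end{equation}
Truncate at $|\Im w|=\sqrt T$, with a negligible error, and move the line to $\Re w=-m/2$, as RH allows. The residue at $0$ is $f(1)^k$, and on the new line $\widetilde\psi(w)\ll e^{-m/80}|w|^{-2}$. Minkowski's inequality and \eqref{off} give the first of the bounds
\begin{equation}\label{l2}
\E|f(1)^k-\mathcal D|^2\ll e^{-cm}\mathcal M,\qquad\EU|\zeta_U(1/2+a)^k-\mathcal D|^2\ll e^{-cm}\mathcal M.
\end{equation}
Here $\zeta_U(s)=\prod_p(1-U_pp^{-s})^{-1}$, and the second bound follows from orthogonality and Rankin's trick. By \eqref{mv}, both $\E|\mathcal D|^2$ and $\E|f(1)|^{2k}$ equal $\mathcal M(1+O(e^{-cm}))$.

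The same argument with $a\Re z$ in place of $a$ shows that $\E|f(z)|^{2k}\ll\mathcal M$ for $|z-1|\le1/2$. Since $|f|^{2k}$ is subharmonic,
\begin{equation}\label{max}
\E(f^*)^{2k}\ll\mathcal M,\qquad\text{where }f^*:=\max_{|z-1|\le1/4}|f(z)|.
\end{equation}

We now turn to the derivative. For $|z|\le2$, the functional equation gives
$$\zeta(1/2-it-az)=(1+o(1))\chi(1/2-it)e^{mz}f(z).$$
By Cauchy's formula on the circle $z=e^{i\vartheta}$, we have $|\zeta^{(m)}(1/2+it)|=(\log T)^m|\mathcal I|$, where
$$\mathcal I=\int_{-\pi}^\pi(1+o(1))\mathcal K(z)f(z)\,d\vartheta,\qquad\mathcal K(z):=\frac{m!}{2\pi m^m}\frac{e^{mz}}{z^m}\ll\sqrt m\,e^{m(\cos\vartheta-1)}.$$
Note that
\begin{equation}\label{kernel}
\int\mathcal K\,d\vartheta=1,\qquad\int(z-1)\mathcal K\,d\vartheta=0,\qquad\int\vartheta^2|\mathcal K|\,d\vartheta\ll\frac1m.
\end{equation}
Write $\mathcal I=\mathcal I_1+\mathcal I_2$, where $\mathcal I_1$ comes from $|\vartheta|\le\vartheta_0$ and $\vartheta_0$ is a small constant depending on $k$. By \eqref{off}, and the functional equation when $\Re z<0$,
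$$\E|e^{mz}f(z)|^{2k}\ll e^{2km\max(\Re z,0)+O(m^{2/3})}\mathcal M\qquad(|z|\le2).$$
Subharmonicity, in a neighbourhood of the arc $|\vartheta|\ge\vartheta_0$ on which $\Re z\le1-c$, now gives $\E|\mathcal I_2|^{2k}\ll e^{-cm}\mathcal M$.

On RH, $f$ has no zeros in $|z-1|\le1/4$. Let $\tau=\log(f^*/|f(1)|)$. By the Borel--Carath\'eodory theorem, the first two derivatives of $\log f$ are $O(\tau)$ in $|z-1|\le1/8$. Put $\sigma=\min(1,2k)$. If $\vartheta_0$ is small enough, then $f,f',f''\ll|f(1)|e^{\sigma\tau}$ in $|z-1|\le\vartheta_0$. Taylor's formula and \eqref{kernel} give
$$\mathcal I_1=f(1)\big(1+O(e^{\sigma\tau}/m)\big).$$
Since $\big||1+y|^{2k}-1\big|\ll|y|+|y|^{\max(1,2k)}$, we get
$$\big||\mathcal I_1|^{2k}-|f(1)|^{2k}\big|\ll\frac{|f(1)|^{2k}e^{2k\tau}}m=\frac{(f^*)^{2k}}m.$$
We add $\mathcal I_2$, using subadditivity if $2k\le1$ and H\"older's inequality otherwise. With \eqref{l2} and \eqref{max} we conclude that
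$$\E\big||\mathcal I|^{2k}-|\mathcal D|^2\big|\ll\mathcal M/m.$$
Thus $\PP_{k,m}$ is within $O(1/m)$ in total variation of the probability measure proportional to $|\mathcal D(t)|^2dt$.

Let $n_1=\lfloor\frac12\log L\rfloor$ and $Y:=(S_{n_1}-kL)/\sqrt{L/2}$. By \eqref{point}, \eqref{mass} and $\E W\asymp_m1$, we have $\nu\le n_1$ and $|X-S|\le L^{1/3}$ with $\PP_{k,m}$-probability $1-o(1)$. In that case also $S-S_{n_1}\ll e^{2n_1/3}\le L^{1/3}$. So $(X-kL)/\sqrt{L/2}-Y$ tends to $0$ in $\PP_{k,m}$-probability, and it remains to study $Y$ under the weight $|\mathcal D|^2$.

We first do this in the model. Let $u$ be real and fixed, $y=u/\sqrt{L/2}$, and $s=1/2+a+w/\log T$ with $0\le\Re w\le1$. Under the weight $|\zeta_U(s)|^{2k}$ the $U_p$ remain independent, with densities $1+2k\Re(U_pp^{-s})+O(1/p)$. Therefore
\begin{align*}
\log\frac{\EU[|\zeta_U(s)|^{2k}e^{uY}]}{\EU|\zeta_U(s)|^{2k}}&=\sum_{p\le x_{n_1}}\Big(\frac{y^2}{4p}+ky\,\Re\frac1{p^{1/2+s}}\Big)-kyL+O(|y|)\\
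&=\frac{u^2}2+O_{m,u}\Big(\frac{\log L+\log(2+|w|)}{\sqrt L}\Big).
\end{align*}
Taking $w=0$, we see that $Y$ tends to a standard Gaussian under the weight $|\zeta_U(1/2+a)|^{2k}$. Next, the model version of \eqref{mellin} holds on the line $\Re w=1$, where $\widetilde\psi(w)\ll|w|^{-3}$. The last display and the Cauchy--Schwarz inequality then give $\EU[|\mathcal D|^2e^{\pm Y}]\ll\mathcal M$.

Every sequence $T\to\infty$ therefore has a subsequence along which the law of $Y$ in the model, under the weight $|\mathcal D|^2$, converges together with all its moments. The limit $\mu$ has a finite exponential moment, so it is determined by its moments. By \eqref{l2}, it is within $O(e^{-cm})$ in total variation of the standard Gaussian. For each fixed $r$ the polynomial $Y^r|\mathcal D|^2$ has size at most $T^{1/4}$. By \eqref{mv}, the law of $Y$ under $|\mathcal D(t)|^2dt$ has the same limiting moments, and hence it also converges to $\mu$.

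Along the subsequence, the distribution function of $(X-kL)/\sqrt{L/2}$ under $\PP_{k,m}$ is thus within $O(1/m)+o(1)$ of the Gaussian one at every continuity point of $\mu$. These points are dense and the Gaussian distribution function is continuous, so by monotonicity the estimate holds uniformly. This proves Theorem \ref{t3}. \qed

\end{document}
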